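\documentclass[12pt, leqno]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\trop}{{\operatorname{trop}}}
\newcommand{\an}{{\operatorname{an}}}

\begin{document}

\title[Faithful tropicalizations for abelian varieties]
{A short proof of faithful tropicalization for abelian varieties,
with the Lefschetz bound}
\author{Claude}
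\date{Autonomous unpublished manuscript}
\subjclass[2020]{14K25 (Primary); 14T25, 14G22 (Secondary)}
\keywords{abelian variety, canonical skeleton, faithful tropicalization,
theta functions, Voronoi cell}

\begin{abstract}
Let $\tilde L$ be an ample line bundle on an abelian variety of torus rank $n$
over an algebraically closed, complete, nontrivially valued nonarchimedean
field. Kawaguchi and Yamaki proved that $\tilde L^{\otimes d}$ faithfully
tropicalizes the canonical skeleton when $d \geq \max\{3, 2(n-1)!\}$. We give a
short proof, which works for every $d \geq 3$. Injectivity comes from the
identity $V + 2V = 3V$ for the Voronoi cell $V$ of the character lattice.
Unimodularity, which holds for $d \geq 2$, comes from taking midpoints of
lattice points. Both bounds are optimal.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Lefschetz, the cube of an ample line bundle on an abelian
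variety is very ample, whatever the dimension. This statement has two tropical
counterparts. One may try to embed a tropical abelian variety by tropical theta
functions, or to embed the skeleton of a nonarchimedean abelian variety by the
valuations of algebraic sections. Kawaguchi and Yamaki \cite{KY} did both, with
an exponent that grows factorially in the dimension of the skeleton. The purpose
of this paper is to give a much shorter proof, in which the exponent is the
classical one.

\subsection{Main results and ideas of proofs}

\subsubsection{Faithful tropicalizations}

Throughout, $k$ is an algebraically closed field, complete for a nontrivial
nonarchimedean absolute value, and $A$ is an abelian variety over $k$. The
Berkovich space $A^{\an}$ contains the canonical skeleton $\Sigma$, a real torus
with an integral structure whose dimension is the torus rank $n$ of $A$. Nonzero
sections $s_0, \ldots, s_m$ of a line bundle on $A$ define a map to tropical
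projective space,
\begin{equation}\label{eq:tropmap}
\Sigma \to \TT\PP^m, \qquad
z \mapsto (-\log|s_0(z)| : \cdots : -\log|s_m(z)|).
\end{equation}
The line bundle \emph{admits a faithful} (resp.\ \emph{unimodular})
\emph{tropicalization} of $\Sigma$ if the $s_i$ can be chosen with no common
zero on $A$ and so that \eqref{eq:tropmap} is a faithful embedding (resp.\ is
unimodular); see Definition~\ref{def:faithful}.

\begin{Theorem}\label{thm:intro:FT}
Let $\tilde L$ be an ample line bundle on $A$. Then $\tilde L^{\otimes d}$
admits a faithful tropicalization of $\Sigma$ for every $d \geq 3$, and a
unimodular tropicalization of $\Sigma$ for every $d \geq 2$.
\end{Theorem}

This contains \cite[Theorem~1.1]{KY}, where $d \geq \max\{3, 2(n-1)!\}$ is
assumed. We also prove the finer version in terms of polarization types,
\cite[Theorem~8.4]{KY}, with $2$ in place of $2(n-1)!$; see
Theorem~\ref{thm:FT}. As in \cite{KY}, we first embed $\Sigma$ by tropical theta
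functions and then lift these functions to $A$.

\subsubsection{Faithful embeddings}

The first step answers the question raised in \cite[\S4.2]{KY}.

\begin{Theorem}[see Theorem~\ref{thm:FE}]\label{thm:intro:FE}
If $L$ is a positive line bundle on a tropical abelian variety, then $dL$ admits
a faithful embedding for every $d \geq 3$.
\end{Theorem}

Here is the idea. The polarization of $dL$ places the period lattice $M'$ and
the character lattice $M$ in one Euclidean space, with $M' \subseteq dM$. Up to
normalization, the tropical theta functions are the squared distances to the
cosets of $M'$ in $M$. Let $V$ be the Voronoi cell of the \emph{finer} lattice
$M$. The smallest of the distances tells us, modulo $M'$, a translate of $V$
that contains our point $x$; say $x \in V$. For $r \in M \cap 2V$ we then have
$x + r \in 3V$, and $3V$ lies in the Voronoi cell of $M'$. Thus one of the theta
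functions is simply $|x+r|^2$, and we can read off $\langle r, x\rangle$. Since
$M \cap 2V$ generates $M$, this recovers both $x$ and the integral structure.

The only lemma needed is a few lines long (Lemma~\ref{lem:generate}). This
argument replaces Sections~5 and~6 of \cite{KY}. There, injectivity is derived
from Sumi's theorem on generators of the semimodule of theta functions, from
products of translates, and from a scaling identity. Unimodularity is derived
from a subdivision of the Voronoi cell of $M'$ and an inductive construction of
lattice bases inside simplices, which is the source of the factorial. We use
none of these.

\subsubsection{Lifting}

Each tropical theta function that we use is the minimum over the $M'$-orbit of
one linear function. We lift it by summing the $M'$-orbit of one Fourier
monomial (Proposition~\ref{prop:lift}). The resulting series are those of
\cite[\S9]{KY}; written as orbit sums, they are invariant by construction.

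Theorem~\ref{thm:intro:FT} thus rests only on the standard uniformization
theory, stated in Section~\ref{sec:unif}, and on two textbook facts about ample
line bundles on abelian varieties. No result of \cite{KY} is used. We do not
treat the surjectivity theorem \cite[Theorem~1.6]{KY}, which plays no part in
faithful tropicalization.

\subsection{Related works}

Faithful tropicalizations by rational functions were constructed by
Baker--Payne--Rabinoff \cite{BPR} for curves and by Gubler--Rabinoff--Werner
\cite{GRW} in any dimension. Besides \cite{KY}, Kawaguchi and Yamaki have
studied the problem for a given linear system on curves \cite{KYcurves} and on
Kummer quartic surfaces \cite{KYkummer}. The tropical theta functions below are
due to Mikhalkin--Zharkov \cite{MZ} and Sumi \cite{Sumi}, in the normalization
of \cite{KY}. Their link with Voronoi cells appears in \cite{AN, MZ}, and their
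expression by squared distances is in \cite[\S6.2]{KY}.

The nonzero elements of $M \cap 2V$ are the classical Voronoi vectors, the
shortest vectors of the nonzero classes modulo $2M$, and it is well known that
they generate $M$. Taking the midpoint of two congruent vectors is the standard
device of that theory \cite{Voronoi, CS}. Lemma~\ref{lem:generate} is a version
of this generation statement with an arbitrary center. It strengthens
\cite[Lemma~6.5]{KY}, which gives spanning over $\RR$ by counting $2$-torsion
points. Finally, constructing theta functions by summation over the period
lattice is classical. The nonarchimedean theory is due to
Bosch--L\"utkebohmert \cite{BL}, and its tropicalization to
Foster--Rabinoff--Shokrieh--Soto \cite{FRSS}.

\subsection{Organization of this paper}

Section~\ref{sec:trop} contains the tropical definitions, and
Section~\ref{sec:FE} the proof of Theorem~\ref{thm:intro:FE}.
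Section~\ref{sec:unif} lists what we need from uniformization theory, and
Section~\ref{sec:FT} contains the proof of Theorem~\ref{thm:intro:FT}.

\section{Faithful embeddings and tropical theta functions}\label{sec:trop}

\subsection{Notation}

Let $M \cong \ZZ^n$, put $N := \Hom(M, \ZZ)$ and $N_\RR := N \otimes \RR$, and
write $\langle \cdot, \cdot \rangle$ for the pairing of $M$ with $N_\RR$. Fix a
full lattice $M' \subseteq N_\RR$ and put $X := N_\RR / M'$. A function
$x \mapsto \langle u, x\rangle + c$ with $u \in M$ and $c \in \RR$ is
\emph{$\ZZ$-affine} of \emph{slope} $u$. A function on $N_\RR$ is
\emph{piecewise $\ZZ$-affine} if it is $\ZZ$-affine on each cell of a locally
finite rational polyhedral decomposition.

\begin{Remark}\label{rem:min}
Let $(h_i)$ be a nonempty family of $\ZZ$-affine functions such that
$h_i(x) \to +\infty$ for each $x$, meaning that only finitely many $h_i(x)$ lie
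below any given bound. Then $\min_i h_i$ is piecewise $\ZZ$-affine. Indeed,
given a polytope, all but finitely many $h_i$ exceed a fixed member of the
family at its vertices, and hence on the whole polytope.
\end{Remark}

\subsection{Unimodularity and faithful embeddings}

All our maps take values in the open part $\RR^{m+1}/\RR(1, \ldots, 1)$ of
$\TT\PP^m$. Let $f_0, \ldots, f_m$ be real functions on $N_\RR$ whose
differences are $M'$-periodic and piecewise $\ZZ$-affine. They define a
continuous map $\varphi = (f_0 : \cdots : f_m) \colon X \to \TT\PP^m$.

\begin{Definition}\label{def:faithful}
Take a decomposition of $N_\RR$ on whose cells all $f_i - f_j$ are $\ZZ$-affine.
The map $\varphi$ is \emph{unimodular} if on each $n$-dimensional cell the
slopes of the $f_i - f_j$ generate $M$. It is a \emph{faithful embedding} if it
is unimodular and a homeomorphism onto its image.
\end{Definition}

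By duality, the condition on slopes says that the linear part $N \to \ZZ^m$ of
$\varphi$ on the cell is injective with torsion-free cokernel, which is the
formulation in \cite[\S2.3]{KY}. Since $X$ is compact, $\varphi$ is a
homeomorphism onto its image as soon as it is injective. Injectivity and
unimodularity are each preserved by translating the source, by adding constants
to the $f_i$, and by appending further coordinates.

\subsection{Tropical theta functions}

A \emph{polarization} on $X$ is a homomorphism $\lambda \colon M' \to M$ such
that $\langle \lambda(w), x\rangle = Q(w, x)$ for a positive definite symmetric
bilinear form $Q$ on $N_\RR$. If one exists, $X$ is a \emph{tropical abelian
variety}. A polarization is injective, and its \emph{type} is its sequence of
elementary divisors $d_1 \mid \cdots \mid d_n$. All we use about the type is
that $\lambda(M') \subseteq d_1 M$.

A \emph{positive descent datum} $(\lambda, \gamma)$ consists of a polarization
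and a function $\gamma \colon M' \to \RR$ such that
$\gamma(w) - \frac12 Q(w,w)$ is additive in $w$. For $b \in M$, set
\begin{equation}\label{eq:theta}
\vartheta_b(x) := \min_{w \in M'}
\bigl( \langle b, x + w\rangle + \langle \lambda(w), x\rangle + \gamma(w) \bigr).
\end{equation}
The terms tend to $+\infty$ with $w$ because $Q$ is positive definite, so
$\vartheta_b$ is concave and piecewise $\ZZ$-affine by Remark~\ref{rem:min}.
Shifting the index gives
\begin{equation}\label{eq:quasi}
\vartheta_b(x + w) = \vartheta_b(x) - \langle \lambda(w), x\rangle - \gamma(w)
\qquad (w \in M').
\end{equation}

The concave piecewise $\ZZ$-affine functions satisfying \eqref{eq:quasi} are the
nontrivial regular sections of a tropical line bundle $L(\lambda, \gamma)$ on
$X$, and $dL(\lambda, \gamma) = L(d\lambda, d\gamma)$. The \emph{positive} line
bundles are those of this form (see \cite[Proposition~28]{Sumi}). A line bundle
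\emph{admits a faithful embedding} if finitely many of its nontrivial regular
sections define one.

\section{Faithful embeddings of tropical abelian varieties}\label{sec:FE}

\subsection{Main result}

Theorem~\ref{thm:intro:FE} follows by applying the next theorem to
$(d\lambda, d\gamma)$.

\begin{Theorem}\label{thm:FE}
Let $(\lambda, \gamma)$ be a positive descent datum of type
$(d_1, \ldots, d_n)$. Let $b_1, \ldots, b_D$ represent the classes of
$M/\lambda(M')$, and put
$\varphi := (\vartheta_{b_1} : \cdots : \vartheta_{b_D}) \colon X \to \TT\PP^{D-1}$.
\begin{enumerate}
\item If $d_1 \geq 3$, then $\varphi$ is injective.
\item If $d_1 \geq 2$, then $\varphi$ is unimodular.
\end{enumerate}
In particular, $\varphi$ is a faithful embedding if $d_1 \geq 3$.
\end{Theorem}

\subsection{Description by distances}

In this section we identify $M \otimes \RR$ with $N_\RR$ by means of $Q$. Then
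$\langle \cdot, \cdot\rangle$ becomes the inner product $Q$, with norm
$|\cdot|$, and $\lambda$ becomes an inclusion $M' \subseteq d_1 M \subseteq M$.
Write $\gamma(w) = \frac12 |w|^2 + \langle a, w\rangle$ with $a \in N_\RR$.
Completing the square in \eqref{eq:theta} gives
\[
\vartheta_b(x) = \delta_b(x + a) - \tfrac12 |x + a|^2
- \tfrac12 |b|^2 - \langle a, b\rangle,
\qquad
\delta_b(x) := \tfrac12 \min_{w \in M'} |x + b + w|^2 .
\]
The value $\delta_b(x)$ depends only on the classes of $b$ and $x$ modulo $M'$.
The term $\frac12|x+a|^2$ is common to all coordinates, and the last two terms
are constants. Hence it suffices to prove Theorem~\ref{thm:FE} for the map
$\psi := (\delta_{b_1} : \cdots : \delta_{b_D})$, among whose coordinates every
$\delta_b$ with $b \in M$ occurs.

Let
\[
V := \{ x \in N_\RR \mid |x| \leq |x + u| \text{ for all } u \in M \}
\]
be the Voronoi cell of $M$. It is a convex polytope containing $0$, and $dV$ is
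the Voronoi cell of $dM$ for each $d \geq 1$. Since $M' \subseteq d_1 M$, we
have
\begin{equation}\label{eq:key}
\delta_b(x) = \tfrac12 |x + b|^2 \qquad \text{whenever } x + b \in d_1 V .
\end{equation}

\begin{Lemma}\label{lem:generate}
For any $x \in N_\RR$, the differences of elements of
$S(x) := \{ b \in M \mid x + b \in 2V \}$ generate $M$. In particular,
$S(0) = M \cap 2V$ generates $M$.
\end{Lemma}

\begin{proof}
The set $S(x)$ consists of those $b \in M$ that minimize $|x + b|$ within their
class modulo $2M$. Let $H$ be the group generated by the differences, and let
$C$ be the coset of $H$ that contains $S(x)$. Suppose that $C \neq M$, and take
$u \in M \setminus C$ with $|x + u|$ minimal. Take $b \in S(x)$ congruent to $u$
modulo $2M$. Since $u \notin S(x)$, we have $|x + b| < |x + u|$. The midpoint
$v := (b + u)/2$ lies in $M$ and satisfies $|x + v| < |x + u|$, so $v \in C$.
Then $u = v + (v - b) \in C$, a contradiction.
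\end{proof}

\subsection{Proof of the injectivity}

Let $d_1 \geq 3$. Suppose that $x, y \in N_\RR$ have the same image under
$\psi$, so that $c := \delta_u(x) - \delta_u(y)$ is independent of $u \in M$.

Choose $b \in M$ with $x + b \in V$. Then $\delta_b(x)$ is the least of the
numbers $\delta_u(x)$, and so $\delta_b(y)$ is the least of the numbers
$\delta_u(y)$. This says that $\min_{w \in M'} |y + b + w| = \min_{u \in M} |y + u|$.
After adding an element of $M'$ to $y$, we may therefore assume that
$y + b \in V$.

For $r \in M \cap 2V$, both $x + b + r$ and $y + b + r$ lie in
$V + 2V = 3V \subseteq d_1 V$, by convexity. So \eqref{eq:key}, applied to
$b + r$ and to $b$, gives
\[
c = \tfrac12 |x + b + r|^2 - \tfrac12 |y + b + r|^2
  = c + \langle r, x - y\rangle .
\]
These $r$ generate $M$ by Lemma~\ref{lem:generate}, and hence $x = y$. \qed

\subsection{Proof of the unimodularity}

Let $d_1 \geq 2$, and let $\Delta$ be an $n$-dimensional cell on which all
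$\delta_b - \delta_{b'}$ are $\ZZ$-affine. The polytopes $2V - b$ with $b \in M$
form a locally finite family, so some interior point $x$ of $\Delta$ lies on the
boundary of none of them. For $b, b' \in S(x)$ and $y$ near $x$, the points
$y + b$ and $y + b'$ then lie in $2V \subseteq d_1 V$, and \eqref{eq:key} gives
\[
\delta_b(y) - \delta_{b'}(y)
= \langle b - b', y\rangle + \tfrac12 |b|^2 - \tfrac12 |b'|^2 .
\]
Thus $\delta_b - \delta_{b'}$ has slope $b - b'$ on $\Delta$. These slopes
generate $M$ by Lemma~\ref{lem:generate}. \qed

\section{Uniformization theory}\label{sec:unif}

This section recalls standard material from \cite{BL}, in the Berkovich setting
of \cite[\S\S3--4]{FRSS}. We identify a line bundle with its sheaf of sections,
and use the same letter for its analytification. Translation by a point $z$ is
denoted by $T_z$.

\subsection{Raynaud extensions}

There are an extension of algebraic groups
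\[
1 \longrightarrow T \longrightarrow E \overset{q}{\longrightarrow} B
\longrightarrow 0
\]
and a covering homomorphism $p \colon E^{\an} \to A^{\an}$ with kernel
$M' \subseteq E(k)$. Here $B$ is an abelian variety with good reduction, and $T$
is a torus with character lattice $M \cong \ZZ^n$. Every rigidified line bundle
on $B$ carries a canonical model metric $\|\cdot\|$, compatibly with tensor
products. Pullbacks are given the pullback metric.

Pushing out along $u \in M$ gives a homomorphism $e_u$ from $E$ to an extension
of $B$ by $\GG_m$. This extension defines an algebraically trivial rigidified
line bundle $E_u$ on $B$, and $e_u$ is a nowhere vanishing section of $q^*E_u$.
One has $E_{u+v} = E_u \otimes E_v$ and $e_{u+v} = e_u \otimes e_v$. The map
$\val \colon E^{\an} \to N_\RR$ defined by
\[
\langle u, \val(z)\rangle = -\log \|e_u(z)\|
\]
identifies $M'$ with a full lattice in $N_\RR$. See
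\cite[\S\S3.1--3.2]{FRSS}.

\subsection{Fourier expansions and the canonical skeleton}\label{subsec:fourier}

Let $L$ be a rigidified line bundle on $B$. By a \emph{monomial of weight $u$}
we mean a section $q^*g \otimes e_u$ of $q^*L$ with
$g \in H^0(B, L \otimes E_{-u})$. The analytic sections of $q^*L$ on $E^{\an}$
are exactly the sums of monomials $f = \sum_{u \in M} q^*g_u \otimes e_u$ such
that
\begin{equation}\label{eq:conv}
\langle u, x\rangle - \log \|g_u\|_{\sup} \to +\infty
\qquad \text{for each } x \in N_\RR .
\end{equation}
Such a sum converges locally uniformly. See \cite[\S5]{BL} and
\cite[Remark~3.12]{FRSS}.

The map $\val$ has a continuous section $\sigma \colon N_\RR \to E^{\an}$ with
$\sigma(x + w) = T_w(\sigma(x))$ for $w \in M'$. The point $\sigma(x)$ is a
Gauss norm: for $f$ as above,
\begin{equation}\label{eq:gauss}
f_{\trop}(x) := -\log \|f(\sigma(x))\|
= \min_{u \in M} \bigl( \langle u, x\rangle - \log \|g_u\|_{\sup} \bigr).
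\end{equation}
The \emph{canonical skeleton} is $\Sigma := p(\sigma(N_\RR))$. The map
$p \circ \sigma$ identifies it with $X = N_\RR/M'$, and this defines its
integral structure. See \cite[Example~7.2]{Gubler} and
\cite[Lemma~4.2, Theorem~4.7(1)]{FRSS}.

\subsection{Nonarchimedean Appell--Humbert theorem}

\begin{Theorem}[{\cite[Proposition~4.9, Theorems~6.7 and~6.13]{BL};
see \cite[Theorem~3.6, Proposition~3.13]{FRSS}}]\label{thm:AH}
Let $\tilde L$ be an ample line bundle on $A$. There are an ample rigidified
line bundle $L$ on $B$, a positive descent datum $(\lambda, \gamma)$ on $X$, and
isomorphisms
\[
p^*\tilde L \cong q^*L, \qquad
c_w \colon T_{q(w)}^*L \otimes E_{\lambda(w)} \overset{\sim}{\longrightarrow} L
\quad (w \in M'),
\]
such that $c_w$ multiplies norms by $e^{-\gamma(w)}$, and the action of $M'$ on
sections of $p^*\tilde L$ by deck transformations is
\begin{equation}\label{eq:action}
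w \cdot f = (q^*c_w)\bigl( T_w^*f \otimes e_{\lambda(w)} \bigr).
\end{equation}
Pullback by $p$ identifies $H^0(A, \tilde L)$ with the invariant sections. The
polarization $\lambda$ depends only on $\tilde L$, and that of
$\tilde L^{\otimes d}$ is $d\lambda$.
\end{Theorem}

The references record $c_w$ as a nonzero vector $c(w)$ in the line
$L^{-1}|_{q(w)}$, through the canonical isometry
$T_{q(w)}^*L \otimes E_{\lambda(w)} \cong L \otimes L|_{q(w)}$; then
$\gamma(w) = -\log\|c(w)\|$. The type of $\lambda$ is called the
\emph{polarization type of $\tilde L$ on the torus part}.

\section{Faithful tropicalization of the canonical skeleton}\label{sec:FT}

\subsection{Main result}

\begin{Theorem}\label{thm:FT}
Let $\tilde L$ be an ample line bundle on $A$ whose polarization type on the
torus part is $(d_1, \ldots, d_n)$, with $n \geq 1$. There are nonzero sections
$s_0, \ldots, s_m$ of $\tilde L$ for which the map \eqref{eq:tropmap} is
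\begin{enumerate}
\item unimodular if $d_1 \geq 2$;
\item a faithful embedding if $d_1 \geq 3$.
\end{enumerate}
If $\tilde L$ is basepoint free, they can be chosen with no common zero.
\end{Theorem}

\subsection{Lifts of the tropical theta functions}

Fix the data of Theorem~\ref{thm:AH} for $\tilde L$, and define $\vartheta_b$
from $(\lambda, \gamma)$ by \eqref{eq:theta}.

\begin{Proposition}[{cf.\ \cite[Theorem~1.4]{KY}}]\label{prop:lift}
For each $b \in M$, there is a section $s \in H^0(A, \tilde L)$ with
$(p^*s)_{\trop} = \vartheta_b$.
\end{Proposition}

\begin{proof}
The line bundle $L \otimes E_{-b}$ on the abelian variety $B$ is ample, so it
has a nonzero section $g$ \cite[\S16]{Mumford}. By the maximum modulus principle
$\|g\|_{\sup} \in |k^\times|$, and we scale $g$ so that $\|g\|_{\sup} = 1$. The
monomial $f := q^*g \otimes e_b$ then has $f_{\trop}(x) = \langle b, x\rangle$.

Let $w \in M'$. Since $e_b$ is a homomorphism, multiplication by $e_b(w)$ is an
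isomorphism $E_b \cong T_{q(w)}^*E_b$ whose pullback by $q$ takes $e_b$ to
$T_w^*e_b$. Hence \eqref{eq:action} shows that $w \cdot f$ is a monomial of
weight $b + \lambda(w)$. Taking norms in \eqref{eq:action} at $\sigma(x)$, we
get
\[
(w \cdot f)_{\trop}(x)
= \langle b, x + w\rangle + \langle \lambda(w), x\rangle + \gamma(w).
\]
These are the terms of \eqref{eq:theta}, and they tend to $+\infty$. The weights
$b + \lambda(w)$ are distinct, because $\lambda$ is injective. Therefore
\[
\sum_{w \in M'} w \cdot f
\]
is a Fourier expansion satisfying \eqref{eq:conv}, and its tropicalization is
$\vartheta_b$ by \eqref{eq:gauss}. The group $M'$ permutes the summands, so the
sum is invariant and descends to a section of $\tilde L$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:FT} and~\ref{thm:intro:FT}}

\begin{proof}[Proof of Theorem~\ref{thm:FT}]
For any nonzero $s \in H^0(A, \tilde L)$, the function $(p^*s)_{\trop}$ is real
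valued and piecewise $\ZZ$-affine, by \eqref{eq:conv}, \eqref{eq:gauss} and
Remark~\ref{rem:min}. So the map \eqref{eq:tropmap} is defined on all of
$\Sigma = X$, and it equals
$\bigl( (p^*s_0)_{\trop} : \cdots : (p^*s_m)_{\trop} \bigr)$. By
Proposition~\ref{prop:lift}, we can choose the $s_i$ so that this is the map
$\varphi$ of Theorem~\ref{thm:FE}, which gives (1) and (2). If $\tilde L$ is
basepoint free, append a basis of $H^0(A, \tilde L)$ to the $s_i$. This removes
the common zeros and preserves injectivity and unimodularity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro:FT}]
For $d \geq 2$, the line bundle $\tilde L^{\otimes d}$ is basepoint free
\cite[\S17]{Mumford}. If $n = 0$, then $\Sigma$ is a point and nothing more is
required. Otherwise $\tilde L^{\otimes d}$ has type $(dd_1, \ldots, dd_n)$ on
the torus part, and Theorem~\ref{thm:FT} applies.
\end{proof}

\begin{Example}
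Neither bound in Theorem~\ref{thm:intro:FT} can be lowered, for any $n \geq 1$
(cf.\ \cite[\S4.4]{KY} for $n = 1$). Let $C$ be a Tate curve with origin $o$,
let $A = C^n$, and let $\tilde L = \OO_C(o)^{\boxtimes n}$. Since
$h^0(\tilde L) = 1$, sections of $\tilde L$ give only constant maps, which are
not unimodular. Every ratio of sections of $\tilde L^{\otimes 2}$ is invariant
under $[-1]$, which acts on $\Sigma$ by $x \mapsto -x$. So no map
\eqref{eq:tropmap} given by $\tilde L^{\otimes 2}$ is injective.
\end{Example}

\end{document}
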